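\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{{}_2F_1}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Resonances of $\beta$-ensembles]{Jack hypergeometric functions and the resonances of non-Hermitian $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gaussian $\beta$-ensemble with an imaginary perturbation of rank one. For every real $\beta>0$, every coupling and every bulk energy, we compute the limiting mean density of the complex eigenvalues. We also compute the joint density of an eigenvalue and of the non-orthogonality factor of its eigenvectors. This solves a problem posed by Fyodorov. The answers are averages of explicit products with respect to two z-measures on the Thoma simplex. The joint density reduces to a $\beta$-fold integral of Selberg type, with one further angular average, whenever $\beta$ is an integer.
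\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rank one deformations of $\beta$-ensembles}

Fix $\beta>0$ and put $\theta=\beta/2$. Let $H$ be the $N\times N$ real tridiagonal matrix of Dumitriu and Edelman \cite{DE}, scaled so that its eigenvalues have density proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^{\beta}\prod_j e^{-\beta N\lambda_j^2/4}.
\]
The squared first components $w_1,\dots,w_N$ of its unit eigenvectors are independent of the eigenvalues and have the Dirichlet law with parameters $(\theta,\dots,\theta)$. Kozhan \cite{Koz} introduced the non-Hermitian matrix
\begin{equation}\label{model}
H+i\gamma\,e_1e_1^{T},\qquad \gamma>0,
\end{equation}
and found the joint law of its eigenvalues $z_1,\dots,z_N$, which lie in the upper half-plane. If $\psi_j$ is a right eigenvector, then $\psi_j^T$ is a left one. The non-orthogonality factor, or squared condition number, of $z_j$ is
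\[
O_j=\|\psi_j\|^4/|\psi_j^T\psi_j|^2\in[1,\infty].
\]

Fix $E\in(-2,2)$ and let $\rho=\sqrt{4-E^2}/(2\pi)$. The local coordinates and the effective coupling are
\begin{equation}\label{scale}
X_j+iY_j=2\pi\rho N(z_j-E),\qquad g=\frac{\gamma+\gamma^{-1}}{2\pi\rho}\ge1 .
\end{equation}

\subsection{Relations with chaotic scattering}

For $\beta=1,2,4$, the $z_j$ model the resonances of a chaotic cavity with one open channel, and the $Y_j$ are the scaled widths. The width distribution was derived by Fyodorov and Sommers \cite{FS} for $\beta=2$, and by Sommers, Fyodorov and Titov \cite{SFT} for $\beta=1$. Fyodorov and Khoruzhenko \cite{FK} found all the limiting correlations at $\beta=2$. The joint density of $(Y_j,O_j)$ was obtained by Fyodorov and Osman \cite{FO} for $\beta=1,2$.

For other $\beta$, neither supersymmetry nor a determinantal structure is available. Fyodorov \cite{Fy} reported a reduction of the mean density and of the eigenvector statistics to an average of products and ratios of characteristic polynomials. That average could be evaluated for $\beta=1,2,4$, and he posed the general case as an open problem. For the circular counterpart of \eqref{model}, Killip and Kozhan \cite{KK} found the joint eigenvalue law, and Li and Valk\'o \cite{LV} constructed the limiting point process for all $\beta$.

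\subsection{Goals and main results}

We solve the problem for all $\beta>0$. Let $\Omega$ be the Thoma simplex. It consists of the pairs of non-increasing sequences $a_i,b_j\ge0$ such that $\delta=1-\sum a_i-\sum b_j\ge0$. For $\tau>0$ and $R\in[0,1]$, define a function on $\Omega$ by
\begin{equation}\label{Psi}
\Psi(\tau,R)=e^{\tau\delta(R-1/\theta)}
\prod_i\frac{(1+\tau a_i/\theta)^{\theta-1}}{(1+(1-R)\tau a_i/\theta)^{\theta}}
\prod_j\frac{1-(1-R)\tau b_j}{(1-\tau b_j)^{1-1/\theta}}
\end{equation}
if $\tau b_1<1$, and by $\Psi=0$ otherwise.

For $\kappa\in\{1,2\}$, let $\langle\,\cdot\,\rangle_\kappa$ be the average with respect to the z-measure on $\Omega$ with Jack parameter $\theta$ and $z=z'=-\kappa\theta$. This probability measure is specified by the explicit moments \eqref{moments} below. With $\sigma=\kappa^2\theta$, set
\begin{align}
L_\kappa(Y,R)&=\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}e^{-2Y\tau}\,\langle\Psi(\tau,R)\rangle_\kappa\,d\tau,\label{L}\\
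Q_\kappa(Y,s)&=(2Y)^{\sigma}\Big(\frac{s+1}2\Big)^{\kappa\theta}e^{-\theta Y(s-1)}\,L_\kappa\Big(Y,\frac{s-1}{s+1}\Big),\qquad s\ge1.\label{Q}
\end{align}
We shall see that \eqref{L} converges for all $Y\ge0$.

\begin{theorem}\label{thm1}
For all $\beta,\gamma>0$, $E\in(-2,2)$ and $\varphi\in C_c(\mathbb R\times(0,\infty))$,
\[
\lim_{N\to\infty}\E\sum_j\varphi(X_j,Y_j)=\frac1{2\pi}\iint\varphi(X,Y)\,dX\,d\mathcal N(Y),
\]
where $\mathcal N$ is the smooth probability distribution function
\begin{equation}\label{N}
\mathcal N(Y)=Q_1(Y,g)+\theta Y\int_1^gQ_1(Y,s)\,ds,\qquad Y>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For the same parameters and $\varphi\in C_c(\mathbb R\times(0,\infty)\times[1,\infty])$,
\[
\lim_{N\to\infty}\E\sum_j\varphi(X_j,Y_j,O_j)=\frac1{2\pi}\iiint\varphi(X,Y,O)\,\mathcal P(Y,O)\,dX\,dY\,dO,
\]
where $\mathcal P$ is the probability density
\begin{multline}\label{P}
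\mathcal P(Y,O)=\frac{2\theta^2\,O^{\theta-1}}{(O-1)^{\theta+2}}\,e^{-\theta Y(g-1)}\\
\times\frac1\pi\int_0^\pi Q_2\bigg(Y,\frac{g(O+1)+2\sqrt{(g^2-1)O}\,\cos\psi}{O-1}\bigg)d\psi .
\end{multline}
\end{theorem}

In general the averages over $\Omega$ are infinite-dimensional. They are nevertheless explicit enough to give the following laws. Here $\mathsf P_\theta$ denotes the Legendre function.

\begin{coro}\label{cor1}
For every $\beta>0$:
\begin{enumerate}
\item $\displaystyle\mathcal N(Y)\sim\frac{\Gamma(1+\theta)}{\Gamma(1+\beta)}\,\mathsf P_\theta(g)\,(\beta Y)^{\theta}$ as $Y\to0$.
\item If $g>1$, the Moldauer--Simonius relation $\int Y\,d\mathcal N=\frac12\log\frac{g+1}{g-1}$ holds.
\item If $g=1$, then $1-\mathcal N(Y)\sim1/(2Y)$ as $Y\to\infty$.
\item $\mathcal P(Y,O)\sim2\theta^2e^{-\theta Y(g-1)}Q_2(Y,g)\,O^{-3}$ as $O\to\infty$.
\end{enumerate}
\end{coro}

The next formula applies to \eqref{N} for even $\beta$, and to \eqref{P} for every integer $\beta$.

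\begin{coro}\label{cor2}
If $M=\kappa\theta$ is an integer, then
\[
Q_\kappa(Y,s)=C_\kappa(\beta Y)^{\sigma}e^{-\theta Y(s-1)}\int_{[-1,1]^M}\prod_{k=1}^M\frac{s+y_k}2\,e^{-Y(1-y_k)}\,d\mu(y).
\]
Here $\mu$ is the probability measure with density proportional to $\prod_k(1-y_k^2)^{1/\theta-1}\prod_{k<l}|y_k-y_l|^{2/\theta}$, and
\[
C_1=\frac1{\Gamma(1+\theta)},\qquad C_2=\frac{\Gamma(1+\theta)}{\Gamma(1+2\theta)\Gamma(1+3\theta)}.
\]
\end{coro}

Section \ref{sec2} collects the facts needed about Jack polynomials. In Section \ref{sec3} we solve the circular model at finite size, and in Section \ref{sec4} we take its scaling limit. Section \ref{sec5} transfers the result to \eqref{model}.

Two ideas in Section \ref{sec3} have precedents for classical $\beta$. Jarosz, Vidal and Kanzieper \cite{JVK} expanded a Poisson kernel to express reflection statistics through hypergeometric functions of matrix argument. Proposition \ref{orth} replaces their group integrals. Fyodorov, Skvortsov and Tikhonov \cite{FST} derived resonance densities from the reflection coefficient at complex energy, whose law for classical $\beta$ is discussed in \cite{SSF}.

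\section{Jack polynomials and hypergeometric series}\label{sec2}

\subsection{Jack polynomials}

We refer to \cite[VI.10]{Mac} and \cite[Ch.~12]{Fo}. Let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha=1/\theta$. For a box $(i,j)\in\lambda$, write $\mathrm{a}=\lambda_i-j$ and $\mathrm{l}=\lambda'_j-i$. With products over the boxes, put
\[
h_\lambda=\prod(\mathrm a+\theta\mathrm l+1),\quad h'_\lambda=\prod(\mathrm a+\theta\mathrm l+\theta),\quad
[c]_\lambda=\prod\big(c+j-1-\theta(i-1)\big).
\]
Then $P_\lambda(1^n)=[n\theta]_\lambda/h'_\lambda$, and $P_\lambda$ has non-negative coefficients. We write
\[
c_n=(n-1)\theta+1 .
\]
Let $u=(u_1,\dots,u_n)$ follow the circular $\beta$-ensemble C$\beta$E$_n$, whose density on the torus is proportional to $\prod_{j<k}|u_j-u_k|^\beta$. For partitions of length at most $n$,
\begin{equation}\label{circ}
\E\,P_\lambda(u)\overline{P_\mu(u)}=\delta_{\lambda\mu}\,h_\lambda P_\lambda(1^n)/[c_n]_\lambda .
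\end{equation}

Next, let $w$ have the Dirichlet law with $m$ parameters equal to $\theta$. Let $y_1,\dots,y_{m-1}$ be the roots of $\sum_iw_i\prod_{j\ne i}(z-x_j)$. For distinct real $x_j$, these roots have the Dixon--Anderson density \cite[\S4.2]{Fo}. The integral formula of Okounkov and Olshanski \cite[\S6]{OO1} therefore reads
\begin{equation}\label{corner}
\E\,P_\lambda(y)=P_\lambda(x)\,P_\lambda(1^{m-1})/P_\lambda(1^m),\qquad\ell(\lambda)<m.
\end{equation}
Both sides are polynomials in $x$, so \eqref{corner} holds on $\mathbb C^m$.

\subsection{The Gauss series}

For $|t_i|<1$ one has $\prod_i(1-t_i)^{-a}=\sum_\lambda[a]_\lambda P_\lambda(t)/h_\lambda$, and one defines
\[
\F(a,b;c;t_1,\dots,t_n)=\sum_{\ell(\lambda)\le n}\frac{[a]_\lambda[b]_\lambda}{[c]_\lambda}\frac{P_\lambda(t)}{h_\lambda}.
\]
We use the following results \cite{Ka,Yan,BeO}; see also \cite[Ch.~13]{Fo}. The Pfaff and Euler transformations are
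\begin{equation}\label{euler}
\begin{split}
\F(a,b;c;t)&=\prod_i(1-t_i)^{-a}\;\F\Big(a,c-b;c;\frac t{t-1}\Big)\\
&=\prod_i(1-t_i)^{c-a-b}\;\F(c-a,c-b;c;t).
\end{split}
\end{equation}
If $c$ and $c-a-b$ exceed $(n-1)\theta$, the series converges at $1^n$ and
\begin{equation}\label{gauss}
\F(a,b;c;1^n)=\prod_{i=0}^{n-1}\frac{\Gamma(c-i\theta)\Gamma(c-a-b-i\theta)}{\Gamma(c-a-i\theta)\Gamma(c-b-i\theta)}.
\end{equation}
Finally, $F=\F(a,b;c;t)$ satisfies the Kaneko--Yan equation
\begin{multline}\label{KY}
t_1(1-t_1)\partial_1^2F+\big(c-\theta(n-1)-(a+b+1-\theta(n-1))t_1\big)\partial_1F-abF\\
+\theta\sum_{j>1}\frac{t_1(1-t_1)\partial_1F-t_j(1-t_j)\partial_jF}{t_1-t_j}=0 .
\end{multline}

The functions that will occur have $n$ arguments:
\[
F^\kappa_n(x,R)=\F(-\kappa\theta,-\kappa\theta;c_n;xR,x,\dots,x),\qquad x,R\in[0,1].
\]
All terms of this series are non-negative. For $d>0$, the product \eqref{gauss} telescopes:
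\begin{equation}\label{tele}
\F(-\kappa\theta,-\kappa\theta;(n-1)\theta+d;1^n)=\prod_{i=0}^{\kappa-1}\frac{\Gamma(d+i\theta)\,\Gamma(d+(n+\kappa+i)\theta)}{\Gamma(d+(\kappa+i)\theta)\,\Gamma(d+(n+i)\theta)}.
\end{equation}
This is $O(n^\sigma)$. In particular,
\begin{equation}\label{bound}
0\le F_n^\kappa(x,R)\le F_n^\kappa(1,1)\sim C_\kappa(n\theta)^\sigma .
\end{equation}

\subsection{z-measures}

With $\sigma=\kappa^2\theta$, the weights
\begin{equation}\label{zm}
M_k(\lambda)=\frac{k!}{(\sigma)_k}\,\frac{[-\kappa\theta]_\lambda^2}{h_\lambda h'_\lambda},\qquad|\lambda|=k,
\end{equation}
form a coherent system of probability measures on the Jack graph \cite{Ke,BO}. By the boundary theorem of Kerov, Okounkov and Olshanski \cite{KOO} (see also \cite[\S1]{BO}), the law of $\big((\lambda_i/k)_i,(\lambda'_j/k)_j\big)$ under $M_k$ converges weakly, in the product topology, to a probability measure on $\Omega$. This is the measure $\langle\,\cdot\,\rangle_\kappa$ of the introduction. It is characterized by
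\begin{equation}\label{moments}
\langle P_\lambda\rangle_\kappa=\frac{[-\kappa\theta]^2_\lambda}{(\sigma)_{|\lambda|}\,h'_\lambda},
\end{equation}
where the power sums are specialized to $p_1=1$ and $p_m=\sum a_i^m+(-\theta)^{m-1}\sum b_j^m$ for $m\ge2$.

\section{Exact formulas for the circular model}\label{sec3}

\subsection{Random Blaschke products}

Let $\eta,\alpha_1,\alpha_2,\dots$ be independent. We take $\eta$ uniform on the unit circle and $\alpha_k$ with density $\frac{k\theta}\pi(1-|\alpha|^2)^{k\theta-1}$ on the unit disc. Put $A_0=\eta$, $B_0=1$ and
\begin{equation}\label{rec}
A_k=\alpha_kB_{k-1}+zA_{k-1},\qquad B_k=B_{k-1}+\bar\alpha_kzA_{k-1},\qquad f_k=A_k/B_k .
\end{equation}
Then $f_n$ has Schur parameters $\alpha_n,\dots,\alpha_1,\eta$. If $z_1,\dots,z_n$ are its zeros, then
\[
A_n=\eta\prod_j(z-z_j),\qquad B_n=\prod_j(1-\bar z_jz).
\]
The polynomials $\bar\eta A_k$ obey Szeg\H o's recursion with coefficients $-\eta\bar\alpha_k$. In particular, $\eta$ is independent of the zeros. We need two known results.

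First, by Killip and Nenciu \cite{KN} and Geronimus' theorem,
\begin{equation}\label{KN}
\frac{1+zf_{n-1}(z)}{1-zf_{n-1}(z)}=\sum_{j=1}^nw_j\frac{u_j+z}{u_j-z},
\end{equation}
where $u$ follows C$\beta$E$_n$ and $w$ is an independent Dirichlet$(\theta,\dots,\theta)$ vector.

Second, by Killip and Kozhan \cite[Theorem 6.1]{KK}, the zeros of $f_n$ have density
\begin{equation}\label{KK}
(\theta/\pi)^n\prod_{j,k}(1-z_j\bar z_k)^{\theta-1}\prod_{j<k}|z_j-z_k|^2 .
\end{equation}
Thus $f_n(z)$, $f_n(e^{i\phi}z)$ and $e^{i\phi}f_n(z)$ have the same law as random functions.

\subsection{Orthogonality}

Let $\Phi_\xi=\bar\eta(zA_{n-1}-\xi B_{n-1})$. This is the monic polynomial whose roots solve $zf_{n-1}(z)=\xi$. We write $P_\lambda(\Phi_\xi)$ for the value of $P_\lambda$ at these roots.

\begin{proposition}\label{orth}
For $\xi\in\mathbb C$ and partitions of length at most $n$,
\[
\E\,P_\lambda(\Phi_\xi)\overline{P_\mu(\Phi_\xi)}=\delta_{\lambda\mu}\,h_\lambda P_\lambda(|\xi|^2,1^{n-1})/[c_n]_\lambda .
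\]
\end{proposition}

\begin{proof}
By \eqref{KN},
\[
\Phi_\xi(z)=\prod_j(z-u_j)\Big(\xi+(1-\xi)\sum_j\frac{w_jz}{z-u_j}\Big).
\]
For fixed $u$, let $p_u(\xi)$ be the average of $P_\lambda(\Phi_\xi)$ over $w$. It is a polynomial in $\xi$, and $p_{1^n}(\xi)=P_\lambda(\xi,1^{n-1})$.

Apply \eqref{corner} to $x=(u,0^k)$ with $k\ge1$. The total weight $\xi$ of the $k$ zero entries has the law Beta$(k\theta,n\theta)$, and the polynomial with roots $y$ is $z^{k-1}\Phi_\xi$. So the average of $p_u$ over this law is $P_\lambda(u)$ times a constant independent of $u$. Consequently $p_u-p_{1^n}P_\lambda(u)/P_\lambda(1^n)$ is orthogonal on $(0,1)$ to $\xi^{k\theta-1}(1-\xi)^{n\theta-1}$ for all $k\ge1$. It vanishes by Weierstrass' theorem in the variable $\xi^\theta$. We have recovered the known rank one product formula
\begin{equation}\label{prod}
p_u(\xi)=P_\lambda(u)P_\lambda(\xi,1^{n-1})/P_\lambda(1^n).
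\end{equation}

Multiplying $\eta$ and all the $\alpha_k$ by $e^{-i\phi}$ preserves their law and replaces $\Phi_\xi$ by $\Phi_{e^{i\phi}\xi}$. Hence $\E\,P_\lambda(\Phi_\xi)\overline{P_\mu(\Phi_{\xi'})}$, which is a polynomial in $\xi$ and $\bar\xi'$, depends only on $\xi\bar\xi'$. We may therefore replace the pair $(\xi,\xi)$ by $(|\xi|^2,1)$. The roots of $\Phi_1$ are the $u_j$, so \eqref{prod} and \eqref{circ} give the result.
\end{proof}

From now on, $0<r<1$ and $x=r^2$. For fixed $|\alpha|<1$, we have $|B_{n-1}(r)+\bar\alpha rA_{n-1}(r)|=\prod|1-rz_j|$, where the product is over the roots of $\Phi_{-\alpha}$. The binomial series and Proposition \ref{orth} give, for real $\nu$,
\begin{equation}\label{mom}
\E\,|B_{n-1}(r)+\bar\alpha rA_{n-1}(r)|^{-2\nu}=\F(\nu,\nu;c_n;x|\alpha|^2,x,\dots,x).
\end{equation}

\subsection{The value and the derivative at a point}

Put $\nu=n\theta+1$. Let
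\[
d=\frac{(1-x)^2|f_n'(r)|^2}{(1-|f_n(r)|^2)^2}\in[0,1]
\]
be the squared hyperbolic derivative. We use the abbreviation $\hat R=R/(1-R)$.

\begin{proposition}\label{laws}
The variable $|f_n(r)|^2$ has density
\begin{equation}\label{pn}
p_n(R)=n\theta\,\frac{(1-R)^{n\theta-1}(1-x)^{\theta+1}}{(1-xR)^{\nu+\theta}}\,F^1_n(x,R).
\end{equation}
For $n\ge2$, the joint density of $(f_n(r),d)$ at $(\xi,d)$, with $\varrho=|\xi|^2$, is
\begin{multline}\label{Wn}
W_n=\frac{n(n-1)\theta^2(1-x)^{4\theta+2}}{\pi(1-\varrho)^2(1-d)^{\theta+2}\,(1+(1-x)\hat\varrho)^{\nu}}\\
\times\frac1\pi\int_0^\pi\frac{(1+\hat R_\psi)^{2\theta}\,F^2_{n-1}(x,R_\psi)}{(1+(1-x)\hat R_\psi)^{\nu+2\theta}}\,d\psi,
\end{multline}
where
\begin{equation}\label{Rpsi}
1-R_\psi=\frac{(1-d)(1-x\varrho)}{|1+\sqrt{x\varrho d}\,e^{i\psi}|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(z)=(r-z)/(1-rz)$, an involution of the disc. Under $z_j\mapsto\phi(z_j)$, the two products in \eqref{KK} and the area element are multiplied by $\prod|\phi'(z_j)|$ raised to the powers $n(\theta-1)$, $n-1$ and $2$. These powers add up to $\nu$. Given the zeros, the phase of $f_n\circ\phi$ is still uniform. So the law of $f_n\circ\phi$ has density
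\begin{equation}\label{tilt}
\prod_j|\phi'(z_j)|^\nu=(1-x)^{n\nu}|B_n(r)|^{-2\nu}
\end{equation}
with respect to the law of $f_n$. The first Schur parameter of $f_n\circ\phi$ is $f_n(r)$, and the second has squared modulus $d$. Thus $(f_n(r),d)$ is distributed as $(\alpha_n,|\alpha_{n-1}|^2)$ weighted by \eqref{tilt}.

By \eqref{mom},
\[
p_n(R)=n\theta(1-R)^{n\theta-1}(1-x)^{n\nu}\,\F(\nu,\nu;c_n;xR,x,\dots,x).
\]
Since $c_n-\nu=-\theta$, Euler's transformation gives \eqref{pn}.

Two steps of \eqref{rec} give, at $z=r$,
\[
B_n=\Lambda\,(B_{n-2}+\bar\alpha rA_{n-2}),\qquad\Lambda=1+r\bar\alpha_n\alpha_{n-1},\qquad\bar\alpha=(\bar\alpha_{n-1}+r\bar\alpha_n)/\Lambda .
\]
Take $\alpha_n=\xi$ and $|\alpha_{n-1}|^2=d$, and let $\psi$ be their relative phase. Then $|\alpha|^2=R_\psi$. Apply \eqref{mom} with $n-1$ variables, followed by Euler's transformation with $c_{n-1}-\nu=-2\theta$. The conditional mean of \eqref{tilt} given $\alpha_n,\alpha_{n-1}$ becomes
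\[
(1-x)^{4\theta+2}|\Lambda|^{-2\nu}(1-xR_\psi)^{-\nu-2\theta}F^2_{n-1}(x,R_\psi).
\]
Multiply this by $\pi^{-1}n(n-1)\theta^2(1-\varrho)^{n\theta-1}(1-d)^{(n-1)\theta-1}$ and average over $\psi$. Formula \eqref{Wn} follows from \eqref{Rpsi} and the identity $1-xR=(1-R)(1+(1-x)\hat R)$.
\end{proof}

\subsection{A differential equation and the counting function}

Put $N=n+1$ and $T=|rf_n(r)|^2$. The density of $T$ is $q(t,x)=x^{-1}p_n(t/x)$ for $t<x$, and zero for $t\ge x$. We assume $n\theta>2$, so that $q$ is of class $C^1$.

\begin{proposition}\label{count}
Let $\varrho=|\xi|^2<x$. The mean number of solutions of $zf_n(z)=\xi$ with $x<|z|^2<1$ is
\begin{equation}\label{eqcount}
N\,\Prob(T\le\varrho)+\frac{(x-\varrho)(1-\varrho)}{\theta(1-x)}\,q(\varrho,x).
\end{equation}
\end{proposition}

\begin{proof}
Write $q=\omega F$, where $F=\F(-\theta,-\theta;c_n;t,x,\dots,x)$ and
\[
\omega=n\theta\,x^{-n\theta}(1-x)^{\theta+1}(x-t)^{n\theta-1}(1-t)^{-N\theta-1}.
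\]
Equation \eqref{KY} restricts to
\begin{equation}\label{KY2}
t(1-t)F_{tt}+\Big(1-t+N\theta t-\frac{(n-1)\theta t(1-t)}{x-t}\Big)F_t=\theta^2F-\frac{\theta x(1-x)}{x-t}F_x .
\end{equation}
Consider
\[
J=t\,\partial_t\big((x-t)(1-t)q\big)+N\theta(1-x)\,tq=t(1-t)\,\omega\,\big((x-t)F_t+\theta F\big).
\]
The derivative $\partial_tJ$ equals $(x-t)\omega$ times the left side of \eqref{KY2}, plus
\[
\theta\omega F\Big(1-t+N\theta t+(1-n\theta)\frac{t(1-t)}{x-t}\Big).
\]
Moreover, since $x(1-x)-t(1-t)=(x-t)(1-x-t)$,
\[
-x(1-x)\,\partial_x\log\omega=\theta(x-t)+1-t+N\theta t+(1-n\theta)\frac{t(1-t)}{x-t}.
\]
It follows that $\partial_tJ=-\theta x(1-x)\partial_xq$. As $J$ vanishes at $t=0$, we get
\[
\theta x(1-x)\,\partial_x\Prob(T\le t)=-J .
\]

By rotation invariance,
\[
V(x):=\E\log|rf_n(r)-\xi|^2=\E\log\max(T,\varrho)=-\int_\varrho^1\Prob(T\le t)\frac{dt}t .
\]
By Jensen's formula, the mean number of solutions with $|z|^2\le x$ is
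\begin{equation}\label{jensen}
xV'(x)=\frac1{\theta(1-x)}\int_\varrho^xJ\,\frac{dt}t=N\,\Prob(T>\varrho)-\frac{(x-\varrho)(1-\varrho)}{\theta(1-x)}\,q(\varrho,x).
\end{equation}
The disc contains $N$ solutions in all, which proves \eqref{eqcount}.
\end{proof}

\section{Scaling limits}\label{sec4}

\subsection{The hypergeometric series}

The series $F_n^\kappa$ has no useful termwise limit, because its mass lies on partitions whose size is of order $n$.

\begin{proposition}\label{limit}
If $x_n,R_n\in[0,1]$, $n(1-x_n)\to2Y\ge0$ and $R_n\to R$, then
\[
n^{-\sigma}F_n^\kappa(x_n,R_n)\longrightarrow L_\kappa(Y,R)<\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{zm},
\begin{equation}\label{sum}
n^{-\sigma}F_n^\kappa(x,R)=\sum_{k\ge0}\frac{(\sigma)_k}{n^\sigma k!}\,x^k\sum_{|\lambda|=k,\ \ell(\lambda)\le n}M_k(\lambda)\,\frac{[n\theta]_\lambda}{[c_n]_\lambda}\,\frac{P_\lambda(R,1^{n-1})}{P_\lambda(1^n)} .
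\end{equation}
Use the coordinates $\tau=k/n$, $a_i=\lambda_i/k$ and $b_j=\lambda_j'/k$. On bounded intervals of $\tau$, the weights $n^{-\sigma}(\sigma)_kM_k(\lambda)/k!$ converge weakly to the product of $\tau^{\sigma-1}d\tau/\Gamma(\sigma)$ and the z-measure. Let $K_\varepsilon$ be the region where $\tau\le1/\varepsilon$ and $\tau b_1\le1-\varepsilon$. Its boundary is null for the limiting measure.

\emph{Inside $K_\varepsilon$.} Take partitions whose coordinates converge. The theorem of Okounkov and Olshanski \cite{OO2} on Jack polynomials in many variables gives
\[
\frac{P_\lambda(R,1^{n-1})}{P_\lambda(1^n)}\longrightarrow e^{\tau\delta(R-1)}\frac{\prod_j(1-(1-R)\tau b_j)}{\prod_i(1+(1-R)\tau a_i/\theta)^\theta}.
\]
The convergence is uniform on $|R|=1$, and hence on the closed disc. The left side is at most $1$ for $R\in[0,1]$.

Write $\mathrm c=j-1-\theta(i-1)$ for the content of a box. In $K_\varepsilon$ we have $n\theta+\mathrm c\ge\varepsilon n\theta$, so
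\[
\log\frac{[n\theta]_\lambda}{[c_n]_\lambda}=(\theta-1)\sum_{(i,j)\in\lambda}\frac1{n\theta+\mathrm c}+O_\varepsilon(1/n),
\]
which is bounded. The first $l$ rows and columns contribute Riemann sums. All the other boxes have $|\mathrm c|/n=O_\varepsilon(1/l)$. Letting $n\to\infty$ and then $l\to\infty$, the sum over the boxes tends to
\[
\sum_i\log(1+\tau a_i/\theta)-\frac1\theta\sum_j\log(1-\tau b_j)+\frac{\tau\delta}\theta .
\]
Thus the part of \eqref{sum} in $K_\varepsilon$ converges to the corresponding part of \eqref{L}.

\emph{Outside $K_\varepsilon$.} For $\ell(\lambda)\le n$,
\[
\frac{[c_n]_\lambda}{[c_n-\frac12]_\lambda}=\prod_{(i,j)\in\lambda}\Big(1+\frac1{2\theta(n-i)+2j-1}\Big)\ge\sum_{(i,j)\in\lambda}\frac1{2\theta(n-i)+2j}.
\]
If $\ell(\lambda)>(1-\varepsilon)n$, keep only the first column. If $|\lambda|>n/\varepsilon$, bound the sum below by $\sum_{j\le|\lambda|}1/(2\theta n+2j)$. In both cases it is at least $c\log(1/\varepsilon)$ for small $\varepsilon$ and large $n$, with $c=c(\theta)>0$. By \eqref{tele} with $d=1/2$, the sum \eqref{sum} remains bounded when its terms are multiplied by this ratio. The part of \eqref{sum} outside $K_\varepsilon$ is therefore $O(1/\log(1/\varepsilon))$.

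Monotone convergence as $\varepsilon\to0$ gives the limit, which is finite by \eqref{bound}.
\end{proof}

Since $0\le\Psi(\tau,R)\le\Psi(\tau,1)$, the function $L_\kappa$ is continuous on $[0,\infty)\times[0,1]$ and smooth in $Y>0$.

\subsection{The circular densities}

Let $N=n+1$, $\zeta=X+iY$ with $Y>0$, and $z=e^{i\zeta/N}$, so that $x=e^{-2Y/N}$. Define
\[
S^\circ_N(\zeta)=zf_n(z),\qquad S^\bullet_N(\zeta)=f_n(z).
\]
For a holomorphic map $S$ from the upper half-plane to the disc, put
\[
O_S(\zeta)=\bigg(\frac{1-|S(\zeta)|^2}{2Y|S'(\zeta)|}\bigg)^2\in[1,\infty].
\]

By \eqref{pn} and \eqref{bound}, we have
\begin{equation}\label{dom}
p_n(R)\le C(1+\hat R)^{\theta+2}\,(1+c\hat R/n)^{-n\theta},
\end{equation}
locally uniformly in $Y$. The last factor decreases with $n$. Hence, for large $n$, it beats any fixed power of $\hat R$, and $p_n$ is uniformly bounded. By Proposition \ref{limit},
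\begin{equation}\label{plim}
(1-R_n)^2p_n(R_n)\longrightarrow2\theta Y\,Q_1\Big(Y,\frac{1+R}{1-R}\Big)\qquad\text{if }R_n\to R<1 .
\end{equation}
So $|f_n(z)|^2$ converges in law to a variable $R_Y$, and $(1+R_Y)/(1-R_Y)$ has density $\theta YQ_1(Y,s)$ on $s\ge1$.

Averaging \eqref{rec} over $\alpha_k$ gives
\[
1-\E|f_k(r)|^2\ge\frac{k\theta}{k\theta+1}\big(1-x\,\E|f_{k-1}(r)|^2\big).
\]
Hence $\E|f_k(r)|^2\le x\,\E|f_{k-1}(r)|^2+1/(k\theta)$. Iterating over $n/2<k\le n$, we obtain
\begin{equation}\label{small}
\E R_Y\le e^{-Y}+1/(\theta Y).
\end{equation}

\begin{proposition}\label{circlim}
Let $|\xi|^2=\varrho=(g-1)/(g+1)$. For test functions as in Theorems \ref{thm1} and \ref{thm2} respectively,
\begin{align*}
\E\sum_{S^\circ_N(\zeta)=\xi}\varphi(\zeta)&\longrightarrow\frac1{2\pi}\iint\varphi\,dX\,d\mathcal N(Y),\\
\E\sum_{S^\bullet_N(\zeta)=\xi}\varphi\big(\zeta,O_{S_N^\bullet}(\zeta)\big)&\longrightarrow\frac1{2\pi}\iiint\varphi\,\mathcal P\,dX\,dY\,dO .
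\end{align*}
\end{proposition}

\begin{proof}
Divide \eqref{eqcount} by $N$. By \eqref{plim}, its two terms tend to $\theta Y\int_1^gQ_1(Y,s)\,ds$ and $Q_1(Y,g)$. The mean counting measure is uniform in $X$ over the period $2\pi N$. This proves the first limit.

For the second, the area formula shows that the pairs $(\zeta,d)$ have intensity
\[
|(S_N^\bullet)'|^2\,W_n=\frac{x\,d\,(1-\varrho)^2}{N^2(1-x)^2}\,W_n .
\]
The area formula gives this for almost every $\xi$. It extends to every $\xi$ because, after integration against a continuous test function, both sides are continuous in $\xi$.

By \eqref{Rpsi}, $1+\hat R_\psi$ is comparable to $1/(1-d)$. The argument used for \eqref{dom} then shows that the intensity is bounded, uniformly in $d$ and locally uniformly in $Y$. By Proposition \ref{limit}, it tends to
\[
\frac{\theta^2}\pi\,\frac{d\,e^{-\theta Y(g-1)}}{(1-d)^{\theta+2}}\;\frac1\pi\int_0^\pi Q_2\bigg(Y,\frac{(1+d)(1+\varrho)+4\sqrt{\varrho d}\cos\psi}{(1-d)(1-\varrho)}\bigg)d\psi .
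\]
Finally, $1/O_{S_N^\bullet}=d\,(1+o(1))$ locally uniformly in $Y$. The substitution $d=1/O$ gives $\mathcal P/(2\pi)$.
\end{proof}

\section{Applications to the Gaussian $\beta$-ensemble}\label{sec5}

\subsection{Comparison of the two models}

Let $m(z)=\sum_jw_j/(\lambda_j-z)$ and $m_0=-E/2+i\pi\rho$. Define
\[
S_N(\zeta)=\frac{m(z)-m_0}{m(z)-\bar m_0}\quad\text{at }z=E+\frac\zeta{2\pi\rho N},\qquad\xi=\frac{i/\gamma-m_0}{i/\gamma-\bar m_0}.
\]
Since $|m_0|=1$, we have $|\xi|^2=(g-1)/(g+1)$. The eigenvalues of \eqref{model} are the solutions of $m(z)=i/\gamma$, that is, of $S_N(\zeta)=\xi$. The corresponding eigenvector is $(H-z_j)^{-1}e_1$. Therefore
\[
O_j=\bigg(\frac{\im m(z_j)}{|m'(z_j)|\im z_j}\bigg)^2=O_{S_N}(X_j+iY_j).
\]

In the Gaussian model put $x_j=2\pi\rho N(\lambda_j-E)$. In C$\beta$E$_N$ write $u_j=e^{ix_j/N}$ with $|x_j|\le\pi N$. We use two published results.

\emph{(a)} In both models, $\sum_j\delta_{x_j}$ converges in law to the same point process $\mathrm{Sine}_\beta$. The limits were constructed in \cite{VV} and \cite{KS}, and identified in \cite{Na,VV2}.

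\emph{(b)} Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law. The optimal local law of Bourgade, Mody and Pain \cite[Theorem 1.1]{BMP} gives
\[
\E\Big|\frac1N\sum_j\frac1{\lambda_j-E-iy}-m_{\rm sc}(E+iy)\Big|^2\le\frac C{(Ny)^2},\qquad0<y\le c .
\]
In terms of $s_N(\zeta)=\sum_j1/(x_j-\zeta)$, this implies
\begin{equation}\label{local}
\E\Big|s_N(iL)-\frac{m_0}{2\pi\rho}\Big|^2\le\frac C{L^2},\qquad1\le L\le\sqrt N,
\end{equation}
for large $N$.

The holomorphic maps from the upper half-plane to the closed disc form a compact metrizable space under locally uniform convergence.

\begin{lemma}\label{same}
In this space, $S_N$, $S_N^\circ$ and $S_N^\bullet$ converge in law to the same limit.
\end{lemma}

\begin{proof}
Clearly $S_N^\circ-S_N^\bullet\to0$. Put $M=\frac i2(1+S)/(1-S)$. For $S=S_N$ and for $S=S^\circ_N$, the definition of $m$ and \eqref{KN} give respectively
\[
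M(\zeta)=\sum_j\frac{Nw_j}{x_j-\zeta}+\frac E{4\pi\rho},\qquad M(\zeta)=\frac12\sum_jw_j\cot\frac{x_j-\zeta}{2N}.
\]
Write $w_j=v_j/\sum_kv_k$, with independent Gamma$(\theta)$ variables $v_j$. Then $N^{-1}\sum_kv_k\to\theta$.

In both models, $M(iL)\to i/2$ in probability as $N\to\infty$ and then $L\to\infty$. In the circular model this follows from \eqref{small}. In the Gaussian model it follows from \eqref{local} and
\[
\E\Big|\sum_j\frac{v_j/\theta-1}{x_j-iL}\Big|^2=\frac{\E\im s_N(iL)}{\theta L}=O(1/L).
\]

For fixed $\zeta$ and $L$, both models satisfy
\[
M(\zeta)-M(iL)=\frac N{\sum_kv_k}\sum_j\frac{v_j(\zeta-iL)}{(x_j-\zeta)(x_j-iL)}+O(1/N).
\]
Moreover $\E\sum_{|x_j|>K}x_j^{-2}=O(1/K)$ for fixed $K\ge1$ and large $N$. This follows from rotation invariance in the circular model, and from $\sum_{|x_j|>K}x_j^{-2}\le2\im s_N(iK)/K$ in the Gaussian one. We may thus insert a continuous cutoff $\chi(x_j/K)$ in the sum, with an error that vanishes in probability as $K\to\infty$.

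By (a), the truncated sums have the same limit in the two models, jointly for finitely many $\zeta$. Letting $N$, $K$ and $L$ tend to infinity in this order, we see that all subsequential limits of $S_N$ and $S_N^\circ$ have the same finite-dimensional distributions. Compactness completes the proof.
\end{proof}

\begin{lemma}\label{UI}
For $S=S_N$, $S_N^\circ$ or $S_N^\bullet$, we have $\limsup_N\E\log^2|S(i)-\xi|<\infty$.
\end{lemma}

\begin{proof}
In the circular cases, $S(i)$ has a uniformly bounded density on the disc, by \eqref{dom} and rotation invariance.

In the Gaussian case, $|S_N(i)-\xi|\ge c\min(1,|m(z)-i/\gamma|)$, where $z=E+i/(2\pi\rho N)$. Choose $j$ so that $|x_j|$ is minimal. For large $N$,
\[
\Big|\frac1{\lambda_j-z}-\frac i\gamma\Big|=\frac{|\lambda_j+i\gamma-z|}{\gamma|\lambda_j-z|}\ge\frac{\pi\rho N}{|x_j-i|}.
\]
Hence
\[
|m(z)-i/\gamma|\ge\frac{\pi\rho N}{\sum_kv_k}\cdot\frac{|v_j-b|}{|x_j-i|},
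\]
where $b\in\mathbb C$ depends only on the eigenvalues and the other $v_k$. The gamma density lies in $L^p$ for some $p>1$, so $\E\log_-^2|v_j-b|$ is bounded uniformly in $b$. Also $\E\log_+^2(\sum_kv_k/N)$ is bounded. It remains to bound $\E\log^2|x_j-i|$.

If $|x_j|>K$, then $\im s_N(i\sqrt K)\le2K^{-1/2}\im s_N(iK)$. So either $\im s_N(i\sqrt K)\le1/4$ or $\im s_N(iK)\ge\sqrt K/8$. By \eqref{local},
\[
\Prob(|x_j|>K)\le C/K,\qquad1\le K\le\sqrt N .
\]
This controls the event $|x_j|\le\sqrt N$. By the Cauchy--Schwarz inequality and $\E\sum_k\lambda_k^2=O(N)$, its complement contributes $O(N^{-1/4}\log^2N)$.
\end{proof}

\subsection{Proofs of the theorems}

Consider the functional
\[
Z_\varphi(S)=\sum_{S(\zeta)=\xi}\varphi(\zeta,O_S(\zeta)),
\]
where solutions are counted with multiplicity. By Hurwitz's theorem, it is continuous at every $S\not\equiv\xi$. The Schwarz--Pick lemma gives
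\[
\prod_{S(\zeta)=\xi}\Big|\frac{i-\zeta}{i-\bar\zeta}\Big|\ge\Big|\frac{S(i)-\xi}{1-\bar\xi S(i)}\Big|\ge\frac{|S(i)-\xi|}2 .
\]
Since $\varphi$ has compact support, it follows that
\[
|Z_\varphi(S)|\le C_\varphi\log\frac2{|S(i)-\xi|}.
\]
By Lemma \ref{UI}, $Z_\varphi$ is uniformly integrable along each of the three sequences, and the limit in Lemma \ref{same} is almost surely not the constant $\xi$. Thus $\E Z_\varphi(S_N)$, $\E Z_\varphi(S_N^\circ)$ and $\E Z_\varphi(S_N^\bullet)$ have the same limit. Proposition \ref{circlim} now gives the formulas of Theorems \ref{thm1} and \ref{thm2}.

It remains to check the normalization. The function $\mathcal N$ is non-decreasing, as a limit of counting functions. Statements (1)--(3) of Corollary \ref{cor1}, whose proofs below do not use the normalization, give $\mathcal N(0+)=0$ and $\mathcal N(\infty)=1$. Taking $\varphi$ independent of $O$ shows that $\int\mathcal P\,dO=\mathcal N'$. Hence $\mathcal P$ has total mass one. \qed

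\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
(1) The function $F$ in \eqref{KY2} is a power series in $(t,x)$ with non-negative coefficients, summable at $(1,1)$. Hence $(1-x)F_x\to0$ as $x\uparrow1$. In this limit, \eqref{KY2} becomes the classical hypergeometric equation with parameters $(-\theta,-\theta;1)$. So $F^1_n(1,R)$ is proportional to the one-variable function $\F(-\theta,-\theta;1;R)$. Its value at $R=1$ is given by \eqref{bound}, and we obtain
\[
L_1(0,R)=\theta^\theta\,\frac{\Gamma(1+\theta)}{\Gamma(1+2\theta)}\,\F(-\theta,-\theta;1;R).
\]
Now use $\mathsf P_\theta(g)=(\frac{g+1}2)^\theta\,\F(-\theta,-\theta;1;\frac{g-1}{g+1})$. The integral term in \eqref{N} is $O(Y^{\theta+1})$.

(2) Integrate \eqref{jensen} and pass to the limit. For $\varrho>0$ this gives
\[
\int_{Y_1}^{Y_2}(1-\mathcal N)\,dY=\tfrac12\E\log\max(R_{Y_1},\varrho)-\tfrac12\E\log\max(R_{Y_2},\varrho).
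\]
By \eqref{plim}, $R_Y\to1$ in probability as $Y\to0$. By \eqref{small}, $R_Y\to0$ as $Y\to\infty$. So $\int_0^\infty(1-\mathcal N)\,dY=-\frac12\log\varrho$.

(3) For $g=1$ we have $\mathcal N(Y)=(2Y)^\theta L_1(Y,0)$. By \eqref{Psi}, $\Psi(\tau,0)=1-\tau/\theta+O(\tau^2)$ uniformly on $\Omega$ for $\tau\le1/2$. The range $\tau>1/2$ contributes an exponentially small amount, because $L_1(0,0)<\infty$. Hence $\mathcal N(Y)=1-1/(2Y)+O(Y^{-2})$.

(4) This follows from \eqref{P} and the continuity and positivity of $Q_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $u_k=(1+y_k)/2$. Kaneko's integral \cite{Ka}, with $M$ integration variables and both endpoint exponents equal to $1/\theta-1$, states that
\[
\int\prod_{k=1}^M\prod_{i=1}^n(u_k-t_i)\,d\mu=\mathrm{const}\cdot\F(-M,c_n+M;c_n;t_1,\dots,t_n).
\]
Pfaff's transformation \eqref{euler} turns this into
\[
\frac{F^\kappa_n(x,R)}{F^\kappa_n(1,1)}=\int\prod_{k=1}^M\big(u_k+(1-u_k)xR\big)\big(u_k+(1-u_k)x\big)^{n-1}d\mu .
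\]
Let $n(1-x)\to2Y$, and apply \eqref{bound} and Proposition \ref{limit}. With $R=(s-1)/(s+1)$, we have $\frac{s+1}2(u_k+(1-u_k)R)=\frac{s+y_k}2$. Substitution in \eqref{Q} gives the formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BeO} R. J. Beerends and E. M. Opdam, \emph{Certain hypergeometric series related to the root system BC}, Trans. Amer. Math. Soc. 339 (1993).
\bibitem{BO} A. Borodin and G. Olshanski, \emph{Z-measures on partitions and their scaling limits}, European J. Combin. 26 (2005).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).
\bibitem{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. 43 (2002).
\bibitem{Fo} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{Fy} Y. V. Fyodorov, \emph{A few results and conjectures on some product-ratio correlation functions of characteristic polynomials of beta-Hermite ensembles}, lecture at ``50 Years of Number Theory and Random Matrix Theory'', IAS, 2022; abstract at ias.edu/node/253301.
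\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, \emph{Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering}, Phys. Rev. Lett. 83 (1999).
\bibitem{FO} Y. V. Fyodorov and M. Osman, \emph{Eigenfunction non-orthogonality factors and the shape of CPA-like dips in a single-channel reflection from lossy chaotic cavities}, J. Phys. A 55 (2022).
\bibitem{FST} Y. V. Fyodorov, M. A. Skvortsov and K. S. Tikhonov, \emph{Resonances in a single-lead reflection from a disordered medium: $\sigma$-model approach}, Ann. Physics 460 (2024).
\bibitem{FS} Y. V. Fyodorov and H.-J. Sommers, \emph{Statistics of resonance poles, phase shifts and time delays in quantum chaotic scattering}, J. Math. Phys. 38 (1997).
\bibitem{JVK} A. Jarosz, P. Vidal and E. Kanzieper, \emph{Random matrix theory of quantum transport in chaotic cavities with non-ideal leads}, arXiv:1412.7970.
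\bibitem{Ka} J. Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal. 24 (1993).
\bibitem{Ke} S. V. Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. 34 (2000).
\bibitem{KOO} S. Kerov, A. Okounkov and G. Olshanski, \emph{The boundary of the Young graph with Jack edge multiplicities}, Int. Math. Res. Not. (1998).
\bibitem{KK} R. Killip and R. Kozhan, \emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices}, Comm. Math. Phys. 349 (2017); arXiv:1501.05160.
\bibitem{KN} R. Killip and I. Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004).
\bibitem{KS} R. Killip and M. Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. 146 (2009).
\bibitem{Koz} R. Kozhan, \emph{Rank one non-Hermitian perturbations of Hermitian $\beta$-ensembles of random matrices}, J. Stat. Phys. 168 (2017).
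\bibitem{LV} Y. Li and B. Valk\'o, \emph{Edge limits of truncated circular beta ensembles}, arXiv:2310.14995.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Na} F. Nakano, \emph{Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble}, J. Stat. Phys. 156 (2014).
\bibitem{OO1} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997).
\bibitem{OO2} A. Okounkov and G. Olshanski, \emph{Asymptotics of Jack polynomials as the number of variables goes to infinity}, Int. Math. Res. Not. (1998).
\bibitem{SSF} D. V. Savin, H.-J. Sommers and Y. V. Fyodorov, \emph{Universal statistics of the local Green function in wave chaotic systems with absorption}, JETP Lett. 82 (2005).
\bibitem{SFT} H.-J. Sommers, Y. V. Fyodorov and M. Titov, \emph{S-matrix poles for chaotic quantum systems as eigenvalues of complex symmetric random matrices: from isolated to overlapping resonances}, J. Phys. A 32 (1999).
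\bibitem{VV} B. Valk\'o and B. Vir\'ag, \emph{Continuum limits of random matrices and the Brownian carousel}, Invent. Math. 177 (2009).
\bibitem{VV2} B. Valk\'o and B. Vir\'ag, \emph{The Sine$_\beta$ operator}, Invent. Math. 209 (2017).
\bibitem{Yan} Z. Yan, \emph{A class of generalized hypergeometric functions in several variables}, Canad. J. Math. 44 (1992).
\end{thebibliography}

\end{document}
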